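\documentclass{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,url}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{que}[lemma]{Problem}
\newtheorem{defi}[lemma]{Definition}

\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\inv}{^{-1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{Partial Inner Automorphisms\\ and von Neumann Regular Semigroup Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Must a semigroup whose algebra is von Neumann regular be locally finite? This is known to hold in characteristic zero, and for inverse semigroups in every characteristic. We answer the question in the negative by constructing one monoid that is not locally finite and whose algebra is regular over every field of positive characteristic. Over algebraic extensions of finite fields there is even an infinite example with four generators.

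Our monoids are assembled from finite inverse monoids by perturbing matrix representations. We also prove that regularity of the algebra always forces the partial inner automorphism monoid to be locally finite. A few problems are collected in the last section.

\vskip 2mm

\noindent\emph{$2020$ Mathematics Subject Classification\/}. 20M25, 16E50, 20M18.
\end{abstract}

\section{Introduction}

A ring $R$ is \emph{regular} (in the sense of von Neumann) if $a\in aRa$ for every $a\in R$. A semigroup is \emph{locally finite} if its finitely generated subsemigroups are finite. These two notions were first linked in the 1950s. By work of M.~Auslander \cite{Auslander}, J.~E.~McLaughlin \cite{McLaughlin} and O.~E.~Villamayor \cite{Villamayor}, the algebra $K[G]$ of a group $G$ over a field $K$ is regular exactly when $G$ is locally finite and the orders of its elements are invertible in $K$.

Regular semigroup algebras were studied in 1970 by J.~Weissglass \cite{Weissglass}, who showed that the analogous conditions are sufficient for inverse semigroups. J.~Okni\'nski \cite{OkRegular} proved that if $K[S]$ is regular, then $S$ is periodic, and is locally finite when $K$ has characteristic zero. This left the following question (see \cite[Ch.~15]{OkBook}): \emph{if $K$ has positive characteristic and $K[S]$ is regular, must $S$ be locally finite?} For finitely generated $S$, Okni\'nski reduced the question to semigroups with finite principal factors \cite{OkForum}. Recently, B.~Steinberg and D.~W.~van Wyk \cite{SvW} obtained a positive answer for inverse semigroups. As far as we know, the general case has remained open.

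In 2026, J.~Ara\'ujo, W.~Bentz, M.~Kinyon, J.~Konieczny, A.~Malheiro and V.~Mercier \cite{ABKKMM} attached an inverse monoid $\Inn(S)$ to an arbitrary semigroup $S$. Their idea is that $a\mapsto hag$ becomes an isomorphism once it is restricted to the elements on which $gh$ acts as an identity. These maps are the \emph{partial inner automorphisms}, and they generate $\Inn(S)$.

We study $\Inn(S)$ when $K[S]$ is regular, and we answer the question above in the negative. \emph{There is a monoid $S$, not locally finite, such that $K[S]$ is regular for every field $K$ of positive characteristic} (Theorem~\ref{Thm:main}). \emph{There is also an infinite monoid on four generators whose algebra is regular over every algebraic extension of a finite field} (Theorem~\ref{Thm:fg}). We do not know whether finitely generated examples exist over other fields.

The construction perturbs a matrix representation of an inverse monoid. On each member of a family of overlapping local submonoids, a partial inner automorphism undoes the perturbation. Short words therefore still obey the laws of inverse monoids, while long words record products in a second monoid, to which the construction is applied again. We then make one algebra element regular at a time, by arranging that the perturbations cancel modulo the characteristic. Treating elements in turn, and playing exponentially many words against polynomially many conditions, goes back to E.~S.~Golod \cite{Golod}; nested blocks of words are familiar from later constructions of nil algebras \cite{Smok,BellYoung}.

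The tools we quote are gathered in \S\ref{Sec:prelim}. In \S\ref{Sec:Inn}, we show that regularity of $K[S]$ does make $\Inn(S)$ locally finite. This restricts the shape of any counterexample. The basic construction occupies \S\ref{Sec:glue}, and the cancellation arguments are in \S\ref{Sec:matrices}. We prove the main theorems in \S\ref{Sec:main} and list some problems in \S\ref{Sec:problems}.

\section{Preliminaries}
\label{Sec:prelim}

For a semigroup $S$ and $g,h\in S^1$, put
\[
D_{g,h}=\{a\in S: gha=a=agh\},\qquad \phi_{g,h}:D_{g,h}\to S;\ a\mapsto hag.
\]
These maps are written on the right, and $\Inn(S)$ is the monoid that they generate. We need three facts from \cite[\S3]{ABKKMM}.

\begin{prop}\label{Prp:inn}
Let $S$ be a semigroup and let $g,h,g',h'\in S^1$.
\begin{itemize}
\item[\textup{(1)}] $\phi_{g,h}$ is a semigroup isomorphism from $D_{g,h}$ onto $D_{h,g}$, with inverse $\phi_{h,g}$. If $b=a\phi_{g,h}$, then $ag=gb$ and $ha=bh$.
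\item[\textup{(2)}] $\phi_{g,h}\phi_{g',h'}\subseteq\phi_{gg',h'h}$.
\item[\textup{(3)}] If $S$ is periodic, then $\phi_{g,h}\subseteq\phi_{g_0,h_0}$ for some $g_0,h_0\in S^1$ that are mutually inverse, that is, $g_0h_0g_0=g_0$ and $h_0g_0h_0=h_0$.
\end{itemize}
\end{prop}

Let $M$ be a monoid with zero. The \emph{contracted algebra} $K_0[M]$ has basis $M\setminus\{0\}$, the zero of $M$ being identified with the zero of the algebra. We have $K[M]\cong K\times K_0[M]$. The ring $\mathbb{Z}_0[M]$ is defined likewise.

Throughout, $B=\{x,y\}$ and $X=\{x,y,\bar x,\bar y\}$. For $w\in X^*$, let $[w]$ be its value in the free inverse monoid on $B$, where $\bar b$ is the inverse of $b$. By Munn's theorem \cite{Munn}, $[w]=[w']$ if and only if $w$ and $w'$ have the same value in the free group and their prefixes take the same set of values there. In particular, all subgroups of the free inverse monoid are trivial. A finite inverse monoid with trivial subgroups has a semisimple algebra over every field \cite[Ch.~9]{Steinberg}.

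A matrix $A$ over a $K$-algebra, not necessarily square, is \emph{regular} if it has a \emph{quasi-inverse}, that is, a matrix $\sigma$ with $A\sigma A=A$. We call $A$ \emph{constant} if its entries lie in $K$. Two matrices are \emph{equivalent} if they differ by invertible factors on the left and right. Constant matrices are regular, equivalence preserves regularity, and $A\oplus A'$ is regular if and only if $A$ and $A'$ are.

\begin{lemma}\label{Lem:tools}
\leavevmode
\begin{itemize}
\item[\textup{(1)}] \textup{(McCoy, see \cite{BrownMcCoy})} If $\zeta$ is a quasi-inverse of $A-A\sigma A$, then $\sigma+(1-\sigma A)\zeta(1-A\sigma)$ is a quasi-inverse of $A$.
\item[\textup{(2)}] \textup{(Higman \cite{Higman})} For every square matrix over a free algebra $K\langle Y\rangle$, its direct sum with some identity matrix is equivalent to a matrix $A_0+\sum_{b\in Y}A_bb$ with $A_0$ and all $A_b$ constant.
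\item[\textup{(3)}] \textup{(Olson \cite{Olson})} Every family of $(p-1)D+1$ vectors in an $\F_p$-space of dimension at most $D$ has a nonempty subfamily with sum zero.
\end{itemize}
\end{lemma}

\section{The partial inner automorphism monoid of a semigroup with regular algebra}
\label{Sec:Inn}

The proof below extends the classical argument with augmentation ideals of group algebras. For inverse semigroups, the bound on components that it produces amounts to the local finiteness theorem of \cite{SvW}.

\begin{theorem}\label{Thm:Inn}
Let $K$ be a field and $S$ a semigroup. If $K[S]$ is regular, then $\Inn(S)$ is locally finite.
\end{theorem}
\begin{proof}
The algebra $R=K[S^1]$ is regular by Lemma~\ref{Lem:tools}(1). We first recall why $S$ is periodic \cite{OkRegular}. Let $s\in S$, let $r$ be a quasi-inverse of $1-s$, and put $f=1-r(1-s)$. Then $sf=f$, so left multiplication by $s$ permutes $\supp f$. Consider the functional that adds up the coefficients of those $t\in S^1$ with $ts^i=s^j$ for some $i,j\geq0$. It vanishes on $R(1-s)$, so its value at $f$ is $1$. Hence some such $t$ lies in $\supp f$. Now $s^mt=t$ for some $m\geq1$, which gives $s^{m+j}=s^j$.

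Take a finite list of maps $\phi_{g_i,h_i}$, $1\leq i\leq k$, closed under exchanging $g_i$ and $h_i$. It suffices to show that their orbits have bounded size. Indeed, their actions on the orbits then fall into finitely many isomorphism types, so they generate a finite monoid. Extending the maps can only enlarge the orbits. By Proposition~\ref{Prp:inn}(3), we may therefore assume that $g_i$ and $h_i$ are mutually inverse. Put $e_i=g_ih_i$.

Define the \emph{right graph} on $S^1$ by joining $a$ to $ag_i$ whenever $ae_i=a$. This relation is symmetric, and each vertex has at most $k$ neighbours. For every $t\in S^1$, the element $t(g_i-e_i)=(te_i)g_i-te_i$ is the difference of the ends of an edge. As $R$ is regular, the left ideal $L=\sum_iR(g_i-e_i)$ is generated by an idempotent $\varepsilon=\sum_ir_i(g_i-e_i)$.

If $a$ and $b$ lie in one component, then $a-b\in L$. Thus $a-b=(a-b)\varepsilon$ is a linear combination of at most $2\sum_i|\supp r_i|$ differences of ends of edges. These edges connect $a$ to $b$, as we see by adding the coefficients over the component of $a$ in the subgraph that they form. Hence the components have bounded size. The same holds for the \emph{left graph}, which joins $a$ to $h_ia$ whenever $e_ia=a$.

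Let $b$ be the image of $a$ under a product of maps from our list. By Proposition~\ref{Prp:inn}, $b=hag$, $ag=gb$ and $ha=bh$, where $g$ and $h$ are the corresponding products of conjugators. If $b\in D_{g_i,h_i}$, then $age_i=ag$ and $e_iha=ha$. By induction, $ag$ and $ha$ lie in the components of $a$ in the right and left graphs, respectively. Finally, $ag=ag'$ and $ha=h'a$ imply $hag=h'ag'$. So the orbits have bounded size.
\end{proof}

In a counterexample, then, the generators must move each element through a bounded set as long as they act by these partial bijections. Our bounded set will be a tree, and we will leave it only by steps that the inverse letters do not retrace.

\section{Perturbing a representation of an inverse monoid}
\label{Sec:glue}

Let $Y$ be either $B$ or $X$. A \emph{$Y$-monoid} is a monoid $M$ with zero, $0\neq1$, together with a map $Y\to M$. Morphisms preserve $0$, $1$ and the letters. The free monoid with a zero adjoined, $M_0=Y^*\cup\{0\}$, has exactly one morphism to each $Y$-monoid.

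\begin{defi}
A \emph{pattern} is a map $\gamma:U\to Y\cup\{0,1\}$, where $U$ is a nonempty set of words over $B$, all of the same length $q\geq1$.
\end{defi}

In this section we fix a pattern $\gamma$ and a $Y$-monoid $M$, and we write $c_u$ for the value of $\gamma(u)$ in $M$. Define \emph{markers} $\kappa_i=xy^{3q+i}x^{6-i}$ for $1\leq i\leq5$. For $u\in U$, set
\[
\mu_u=\kappa_1u\,\kappa_2u\,\kappa_3u\,\kappa_4u\,\kappa_5u.
\]
This word consists of five \emph{blocks} $\kappa_iu$ of length $4q+7$. Put $\ell=5(4q+7)$ and $n=\ell+2q$, and let $\mu_u(j)$ be the $j$th letter of $\mu_u$.

We build a directed tree $\cT$ with edges labelled by $B$. The vertices of its \emph{upper half} are the proper prefixes $w$ of the words $u\mu_u$, with edges $w\xrightarrow{b}wb$. The vertices of its \emph{lower half} are symbols $w^*$, where $w$ is a proper suffix of a word $\mu_uu$, with edges $(bw)^*\xrightarrow{b}w^*$. The two vertices given by the empty word are identified to a root $o$. Let $Z$ be the vertex set, and define heights by $\hgt(w)=|w|$ and $\hgt(w^*)=-|w|$. The \emph{phase} of a vertex is its height modulo $n$.

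Let $u_j^+$ be the prefix of $u\mu_u$ of length $q+j$, and let $u_j^-$ be the vertex given by the suffix of $\mu_uu$ of length $q+\ell-j$. Both have phase $q+j$. Each $u\in U$ thus has two \emph{corridors},
\[
u_0^+\to u_1^+\to\cdots\to u_{\ell-1}^+
\qquad\text{and}\qquad
u_1^-\to u_2^-\to\cdots\to u_\ell^-,
\]
in which the edge entering $u_j^\pm$ has label $\mu_u(j)$. The corridors are pairwise disjoint, and they meet the other edges of $\cT$ only at $u_0^+$ and $u_\ell^-$. Each letter of $B$ acts on $Z$ as a partial injection.

\begin{lemma}\label{Lem:sync}
Distinct directed paths of length $\ell-1$ in $\cT$ have distinct labels.
\end{lemma}
\begin{proof}
Such a path reads a factor of some word $\mu_vv\,u\mu_u$. It meets at most two corridors and has at most $2q$ edges outside them. Since $\ell-1-2q\geq4(4q+7)$, it has $2(4q+7)$ consecutive edges in one corridor. So it reads a whole block there, say $\kappa_iu$.

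Outside the markers, no run of $y$'s is longer than $3q$. Hence a second path with the same label reads, at the same time, the $i$th block of a corridor belonging to the same $u$. If the corridors are equal, then so are the paths, because the letters act as partial injections. Otherwise, at some moment one path is at $u_j^+$ and the other is at $u_j^-$. At most $\ell-1-j$ edges can follow this moment and at most $j-1$ can precede it. This is impossible for paths of length $\ell-1$.
\end{proof}

Let $\Lambda=\Mat_Z(\mathbb{Z}_0[M])$, with matrix units $E_{z,z'}$. For $b\in B$, let $\pi(b)$ be the sum of the $E_{z,z'}$ over the edges $z\xrightarrow{b}z'$, and let $\pi(\bar b)$ be its transpose. The resulting homomorphism $\pi:X^*\to\Lambda$ factors through the free inverse monoid. For $b\in B$, set
\[
\Gamma_j(b)=\sum_{u:\,\mu_u(j)=b}c_uE_{u_{j-1}^+,u_j^-}\quad(1\leq j\leq\ell),
\qquad
\bar\Gamma_j(b)=\sum_{u:\,\mu_u(j)=b}c_uE_{u_j^+,u_{j-1}^-}\quad(1<j<\ell),
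\]
and $\bar\Gamma_1(b)=\bar\Gamma_\ell(b)=0$. We perturb $\pi$ to the homomorphism $\tau:X^*\to\Lambda$ given by
\[
\tau(b)=\pi(b)+\Gamma_\ell(b),\qquad \tau(\bar b)=\pi(\bar b)\qquad(b\in B).
\]
So $\tau$ allows a jump from $u_{\ell-1}^+$ to $u_\ell^-$, with weight $c_u$. Finally, put
\[
H_i=\sum_{u\in U}c_uE_{u_i^+,u_i^-}\quad(0<i<\ell),\qquad
P_j=1+\sum_{i=j}^{\ell-1}H_i\quad(1\leq j\leq\ell),\qquad P=P_1.
\]

\begin{lemma}\label{Lem:slide}
Each $P_j$ is invertible, and for $b\in B$,
\[
P_j\inv\tau(b)P_j=\pi(b)+\Gamma_j(b),\qquad
P_j\inv\tau(\bar b)P_j=\pi(\bar b)-\bar\Gamma_j(b).
\]
\end{lemma}
\begin{proof}
The nonzero entries of $H_i$, $\Gamma_i(b)$ and $\bar\Gamma_i(b)$ lie in rows of positive height and columns of negative height. The product of any two of these matrices is therefore zero. In particular, $P_j\inv=1-\sum_{i\geq j}H_i$. From the shape of the corridors, for $0<i<\ell$ we have
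\[
\pi(b)H_i=\Gamma_i(b),\quad H_i\pi(b)=\Gamma_{i+1}(b),\quad
\pi(\bar b)H_i=\bar\Gamma_{i+1}(b),\quad H_i\pi(\bar b)=\bar\Gamma_i(b).
\]
When we expand the two products in the statement, the sums over $i$ telescope.
\end{proof}

For a phase $\theta$, let $e_\theta$ be the sum of the $E_{z,z}$ over the vertices of phase $\theta$. A \emph{window} is an idempotent $e_\theta+e_{\theta+1}+\cdots+e_{\theta+\ell-1}$. Within any one window, the perturbation can be undone.

\begin{theorem}\label{Thm:local}
For every window $e$, there is a $j$ such that, with $g=eP_j$ and $h=eP_j\inv$, the partial inner automorphism $\phi_{g,h}$ of the multiplicative monoid $\Lambda$ has domain $e\Lambda e$, fixes each $e_\theta$ occurring in $e$, and satisfies
\[
(e\,\tau(b)\,e)\phi_{g,h}=e\,\pi(b)\,e\qquad\text{for all }b\in X.
\]
\end{theorem}
\begin{proof}
The window omits one of the $\ell+1$ phases $q,\dots,q+\ell$. Choose $j$ so that it omits $q+j-1$ or $q+j$. Then $e\Gamma_j(b)e=e\bar\Gamma_j(b)e=0$ for $b\in B$. As $P_j$ commutes with every $e_\theta$, we have $gh=hg=e$, so $D_{g,h}=e\Lambda e$ and the $e_\theta$ in $e$ are fixed. The displayed formula follows from Lemma~\ref{Lem:slide}.
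\end{proof}

The \emph{degree} of $w\in X^*$ is the number of its unbarred letters minus the number of its barred letters. The degrees of the prefixes of $w$ form an interval, which depends only on $[w]$. The difference between its endpoints is the \emph{span} of $w$.

\begin{cor}\label{Cor:local}
Let $w\in X^*$ have span less than $\ell$. For each phase $\theta$, there is a $j$, depending only on $\theta$ and $[w]$, such that
\[
e_\theta\tau(w)=P_j\,e_\theta\pi(w)\,P_j\inv .
\]
Consequently $\tau(w)$ depends only on $[w]$, and $\pi(w)=0$ implies $\tau(w)=0$.
\end{cor}
\begin{proof}
Choose a window $e$ containing the phase $\theta+i$ for every degree $i$ of a prefix of $w=b_1\cdots b_k$. Under both $\tau$ and $\pi$, a letter shifts phases by its degree. Hence $e_\theta\tau(w)=e_\theta(e\tau(b_1)e)\cdots(e\tau(b_k)e)$, and likewise for $\pi$. By Proposition~\ref{Prp:inn}(1), the map $\phi_{g,h}$ of Theorem~\ref{Thm:local} sends $e_\theta\tau(w)$ to $e_\theta\pi(w)$. Now apply $\phi_{h,g}$. The last assertions follow by summing over $\theta$.
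\end{proof}

Call $w\in X^*$ \emph{short} if its span is less than $\ell$ and $\pi(w)\neq0$. The other words represent an ideal of the free inverse monoid. Let $F$ be the Rees quotient by this ideal. The reduced form of a prefix of a short word labels a geodesic of $\cT$, so $F$ is finite by Munn's theorem. It is an inverse monoid with trivial subgroups.

A matrix is \emph{row monomial} if its entries lie in $M$ and each row has at most one nonzero entry. \emph{Column monomial} matrices are defined dually, and both classes are closed under products. No edge of $\cT$ leaves $u_{\ell-1}^+$ or enters $u_1^-$. Thus, by the definition of $\tau$ and Lemma~\ref{Lem:slide} with $j=1$,
\begin{equation}\label{Eq:monomial}
\tau(w)\text{ is row monomial and }P\inv\tau(w)P\text{ is column monomial, for all }w\in X^*.
\end{equation}

\begin{lemma}\label{Lem:ideal}
The set $J=\{P\,mE_{z,z'}:m\in M,\ z,z'\in Z\}$ is a semigroup, closed under multiplication on either side by every $\tau(w)$. If $w$ is not short, then $\tau(w)\in J$.
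\end{lemma}
\begin{proof}
The first sentence follows from \eqref{Eq:monomial} and the fact that the entries of $P$ lie in $M$. For the second, Corollary~\ref{Cor:local} lets us assume that $w$ has span at least $\ell$. Let $v$ be a shortest factor of $w$ of degree $\pm(\ell-1)$. Then $v$ has span $\ell-1$, and it suffices to prove that $\tau(v)\in J$. We may assume that $\pi(v)\neq0$.

Suppose that $v$ labels a walk in $\cT$ from $z$ to $z'$. The reduced form of $v$ labels the geodesic from $z$ to $z'$, along which all heights lie between $\hgt(z)$ and $\hgt(z')$. A geodesic of $\cT$ changes direction at most once. So this one is a directed path of length $\ell-1$, possibly traversed backwards. By Lemma~\ref{Lem:sync}, $z$ and $z'$ are determined by $v$. Hence $\pi(v)=E_{z,z'}$, and Corollary~\ref{Cor:local} gives $\tau(v)=P_jE_{z,z'}P_j\inv$ for some $j$.

The matrices $P$, $P_j^{\pm1}$ and $P\inv P_j$ have $1$'s on the diagonal. Row $z$ of $\tau(v)$ is row $z'$ of $P_j\inv$. By \eqref{Eq:monomial}, that row has only its diagonal entry, so $\tau(v)=P_jE_{z,z'}$. Column $z'$ of $P\inv\tau(v)P$ is then column $z$ of $P\inv P_j$. By \eqref{Eq:monomial} again, that column has only its diagonal entry. Thus $\tau(v)=PE_{z,z'}$.
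\end{proof}

\begin{defi}
Let
\[
\cF_\gamma(M)=\{([w],\tau(w)):w\text{ is short}\}\ \cup\ (\{0\}\times J)\ \subseteq\ F\times\Lambda .
\]
\end{defi}

By Lemma~\ref{Lem:ideal}, this is a monoid with zero. We make it a $Y$-monoid by sending $b$ to $([b],\tau(b))$. The letters are regular elements of it, since $b\bar bb=b$ and $\bar bb\bar b=\bar b$ by Corollary~\ref{Cor:local}. A morphism $M\to M'$ induces a morphism $\cF_\gamma(M)\to\cF_\gamma(M')$ by acting on matrix entries.

\begin{theorem}\label{Thm:algebra}
For every field $K$, the two projections induce an isomorphism
\[
K_0[\cF_\gamma(M)]\cong K_0[F]\times\Mat_Z(K_0[M]),
\]
which is natural in $M$. The algebra $K_0[F]$ is finite dimensional and semisimple.
\end{theorem}
\begin{proof}
Since $P$ is invertible, the nonzero elements of $\{0\}\times J$ map bijectively to a basis of the second factor. By Corollary~\ref{Cor:local}, the first projection maps the elements outside $\{0\}\times J$ bijectively to $F\setminus\{0\}$. So a basis is sent to a basis. Semisimplicity was recalled in \S\ref{Sec:prelim}.
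\end{proof}

Say that $w\in B^*$ is \emph{simple} in a $Y$-monoid if its prefixes, including the empty word and $w$ itself, represent distinct nonzero elements. The word $x$ is simple in $M_0$ and in every $\cF_\gamma(M)$.

\begin{lemma}\label{Lem:generation}
\leavevmode
\begin{itemize}
\item[\textup{(1)}] Suppose that $x$ and $y$ are values of $\gamma$. There is an endomorphism $\vartheta$ of $B^*$, depending only on $\gamma$ and multiplying lengths by $n$, which takes words simple in $M$ to words simple in $\cF_\gamma(M)$.
\item[\textup{(2)}] Suppose that $Y=X$, and that $1$ and all four letters are values of $\gamma$. If every nonzero element of $M$ is represented by a word over $X$, then so is every element of $\cF_\gamma(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
When $w_u=u\mu_uu$ is read from $o$ under $\tau$, we climb to $u_{\ell-1}^+$, jump to $u_\ell^-$ with weight $c_u$, and return to $o$.

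(1) Let $\vartheta$ send $b\in B$ to some $w_u$ with $\gamma(u)=b$. Let $w$ be simple in $M$, and let $v$ be the prefix of $\vartheta(w)$ of length $kn+i$, where $0\leq i<n$. Row $o$ of $\tau(v)$ has one nonzero entry, in a column of phase $i$. This entry is the value of the prefix of $w$ of length $k$ if $i<q+\ell$, and of length $k+1$ otherwise. So the row determines $i$ and $k$.

(2) Row $o$ and column $o$ of $P$ are those of the identity. The word $w_u$ is not short, so $\tau(w_u)\in J$. If $c_u\neq0$, it follows that $w_u$ represents $(0,c_uE_{o,o})$. Hence $(0,mE_{o,o})$ is represented by a word for every nonzero $m\in M$.

Let $v$ and $v'$ label walks in $\cT$ from $z$ to $o$ and from $o$ to $z'$. For $b\in X$, the nonzero rows of $\pi(b)$ are unchanged in $\tau(b)$, and its nonzero columns are unchanged in $P\inv\tau(b)P$. Therefore $\tau(v)\,mE_{o,o}\,\tau(v')=P\,mE_{z,z'}$. Finally, $E_{o,o}\cdot PE_{z,z}=0$ for $z\neq o$.
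\end{proof}

\section{Regular matrices in positive characteristic}
\label{Sec:matrices}

Let $K$ be a field of characteristic $p>0$, and let $\Phi$ be a square matrix over $K\langle Y\rangle$. Given a pattern and a $Y$-monoid $M$, we apply $\tau$ to the entries of $\Phi$ and obtain a matrix $\tau(\Phi)$ over $K_0[M]$. Our task is to choose the pattern so that this matrix is regular.

By Lemma~\ref{Lem:tools}(2), we may assume throughout this section that $\Phi=A_0+\sum_{b\in Y}A_bb$, with constant $d\times d$ coefficients. As $Z\times Z$ block matrices,
\begin{equation}\label{Eq:pencil}
\pi(\Phi)=1\otimes A_0+\sum_{b\in Y}\pi(b)\otimes A_b,\qquad
\tau(\Phi)=\pi(\Phi)+\sum_{u\in U}c_uE_{u_{\ell-1}^+,u_\ell^-}\otimes A_{\mu_u(\ell)}.
\end{equation}
Note that $\pi(\Phi)$ is constant.

\begin{prop}\label{Prp:oneway}
Let $Y=B$. There is a pattern with values in $\{x,y,0\}$, taking both values $x$ and $y$, such that $\tau(\Phi)$ is regular for every $B$-monoid $M$.
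\end{prop}
\begin{proof}
For $b\in B$, consider the linear relation $R_b=\{(-vA_0,vA_b):v\in K^d\}$ on row vectors. For a word $w$, let $R_w$ be the composite of the relations of its letters, and write $VR_w$ for the image of a subspace $V$. Choose a nonempty word $\omega$ minimizing $\dim(K^dR_\omega/0R_\omega)$, and put $V_0=0R_\omega$ and $V_1=K^dR_\omega$.

For every $w\in B^*$, we have $V_0\subseteq0R_{w\omega}\subseteq K^dR_{w\omega}\subseteq V_1$. By minimality, the two outer inclusions are equalities. Applying this to $\omega w$, we get
\[
V_0R_{w\omega}=V_0\qquad\text{and}\qquad V_1R_{w\omega}=V_1 .
\]
So $R_{w\omega}$ induces a surjective linear map from a subspace of $V_1/V_0$ to $V_1/V_0$. By dimension, this is an automorphism $T_w$ of $V_1/V_0$.

For $m\geq1$, let $U$ consist of the $2^m$ words $\omega b_1\omega\cdots b_m\omega$ with $b_i\in B$. For $u\in U$, we can write
\[
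u\mu_uu=\omega\,(w_1\omega)(w_2\omega)\cdots(w_{7m+6}\,\omega),
\]
where each $w_i$ is $x$, $y$, a marker or the empty word. The first $6m+5$ brackets complete the prefix $u\mu_u$. Put $T(u)=T_{w_1}\cdots T_{w_{7m+6}}$.

The entries of $T(u)$ are polynomials over $\F_p$, of degree $7m+6$, in the entries of eight matrices of size at most $d$. So all the $T(u)$ lie in an $\F_p$-space of dimension at most $D=d^2(7m+7)^{8d^2}$. Take $m$ with $2^m\geq2((p-1)D+1)$. By Lemma~\ref{Lem:tools}(3), there are disjoint nonempty sets $U_x,U_y\subseteq U$ with
\begin{equation}\label{Eq:zerosum}
\sum_{u\in U_t}T(u)=0\qquad(t\in B).
\end{equation}
Let $\gamma$ take the value $t$ on $U_t$ and the value $0$ elsewhere.

Split the block rows and columns in \eqref{Eq:pencil} according to the two halves of $\cT$. Put the row of $o$ in the upper half, and the column of $o$ in the lower half. Then
\[
\pi(\Phi)=\begin{pmatrix}\Psi^+&\Psi^0\\0&\Psi^-\end{pmatrix},\qquad
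\tau(\Phi)=\begin{pmatrix}\Psi^+&\Psi^0+x\Delta_x+y\Delta_y\\0&\Psi^-\end{pmatrix},
\]
where $\Delta_x,\Delta_y$ are constant and $x,y$ are evaluated in $M$. We claim that if $v=(v_z)$ is a constant row vector with $v\Psi^+=0$, then $v\Delta_t$ lies in the row space of $\Psi^-$.

Put $\xi_o=-v_oA_0$, and put $\xi_{zb}=v_zA_b$ for every nonempty prefix $zb$, proper or not, of a word $u\mu_u$. The equation $v\Psi^+=0$ says that $\xi_z=-v_zA_0$ for all proper prefixes $z$. Hence $(\xi_z,\xi_{zb})\in R_b$. It follows that $\xi_\omega$ and $\xi_{u\mu_u}$ lie in $V_1$, and that their classes modulo $V_0$ satisfy
\[
\bar\xi_{u\mu_u}=\bar\xi_\omega\,T_{w_1}\cdots T_{w_{6m+5}}.
\]

Write $\langle\xi\rangle_z$ for the vector with block $\xi$ at $z$ and zeros elsewhere, so that $v\Delta_t=\sum_{u\in U_t}\langle\xi_{u\mu_u}\rangle_{u_\ell^-}$. Work modulo the row space of $\Psi^-$. If $z\xrightarrow{b}z'$ is an edge of the lower half and $(\xi,\eta)\in R_b$, then the block row of $z$ gives $\langle\xi\rangle_z\equiv\langle\eta\rangle_{z'}$. The same then holds along directed paths.

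In particular, suppose that a path labelled $\omega$ ends at $z$. Then $\langle\xi\rangle_z\equiv0$ for $\xi\in V_0$, so $\langle\bar\xi\rangle_z$ is well defined for $\bar\xi\in V_1/V_0$. Moreover, $\langle\bar\xi\rangle_z\equiv\langle\bar\xi T_w\rangle_{z'}$ if $w\omega$ labels a path from $z$ to $z'$. This applies to $z=u_\ell^-$, and then to each bracket on the path from $u_\ell^-$ to $o$. By \eqref{Eq:zerosum},
\[
v\Delta_t\equiv\sum_{u\in U_t}\langle\bar\xi_\omega T(u)\rangle_o\equiv0,
\]
which proves the claim.

Let $\sigma$ be a constant quasi-inverse of $\Psi^+$. By the claim, $(1-\Psi^+\sigma)\Delta_t=L_t\Psi^-$ for some constant $L_t$. Therefore
\[
\tau(\Phi)=\begin{pmatrix}1&xL_x+yL_y\\0&1\end{pmatrix}\pi(\Phi)
\begin{pmatrix}1&x\sigma\Delta_x+y\sigma\Delta_y\\0&1\end{pmatrix}.
\]
Thus $\tau(\Phi)$ is equivalent to a constant matrix, and so it is regular.
\end{proof}

When $\Phi$ involves the barred letters, this triangular form is lost. Over a finite field we can use instead a linear version of the sunflower lemma of P.~Erd\H{o}s and R.~Rado \cite{ErdosRado}.

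\begin{lemma}\label{Lem:sunflower}
Let $K$ be finite. Every family of $s|K|^{(s+1)d^2}$ constant $N\times d$ matrices has a subfamily $f_1,\dots,f_s$ of the following form. For some invertible constant $L$ and some division of the rows into possibly empty blocks $0,1,\dots,s$, the matrix $Lf_i$ has $\rho$ in block $0$, has $\iota$ in block $i$, and is zero elsewhere. Here $\rho$ and $\iota$ do not depend on $i$.
\end{lemma}
\begin{proof}
Regard the matrices as maps $K^d\to K^N$ on column vectors. Suppose that all members agree on a subspace $V$, initially $0$, and let $W$ be the common image of $V$. Choose a complement $V'$ of $V$. Call a subfamily \emph{independent} if the map $\bigoplus V'\to K^N/W$ that it defines is injective.

Suppose that there is no independent subfamily of size $s$, so that $V'\neq0$. Take a maximal independent subfamily. Its images, together with $W$, span a space $W'$ of dimension at most $sd$. Every member of the family sends some nonzero vector of $V'$ into $W'$. Hence a proportion at least $|K|^{-(s+1)d}$ of the members agree on a subspace larger than $V$, and we pass to these members.

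After at most $d$ such steps, we find an independent subfamily $f_1,\dots,f_s$. Choose a complement of $\bigoplus_i f_i(V')$ containing $W$. A basis of this complement, followed by the images under $f_1,\dots,f_s$ of a fixed basis of $V'$, gives the required coordinates.
\end{proof}

The form described in the lemma passes to subfamilies, since unused blocks can be merged with block $0$.

\begin{prop}\label{Prp:twoway}
Let $Y=X$ and let $K$ be finite. There is a pattern, having $1$ and all four letters among its values, such that $\tau(\Phi)$ is regular for every $X$-monoid $M$ in which the letters are regular elements.
\end{prop}
\begin{proof}
Let $U=B^q$, with $q$ large. Write \eqref{Eq:pencil} as $\tau(\Phi)=\Psi+\Delta$, where $\Psi=\pi(\Phi)$ and $\Delta=\sum_uc_u\alpha_u\beta_u$. Here $\alpha_u$ is the block column whose only nonzero block is the identity at $u_{\ell-1}^+$. Similarly, $\beta_u$ is the block row with $A_{\mu_u(\ell)}$ at $u_\ell^-$ and zeros elsewhere.

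We first choose a quasi-inverse of $\Psi$. Divide the vertices into those of negative and those of nonnegative height, and let $\Psi_0$ be the block diagonal part of $\Psi$ for this division. The difference $\Psi-\Psi_0$ lies in the block row and block column of $o$, so its rank is at most $2d$. Let $\sigma_0$ be a block diagonal quasi-inverse of $\Psi_0$. Then
\[
\Psi-\Psi\sigma_0\Psi=(\Psi-\Psi_0)(1-\sigma_0\Psi)-\Psi_0\sigma_0(\Psi-\Psi_0)
\]
has rank at most $4d$, and it has a quasi-inverse of the same rank. By Lemma~\ref{Lem:tools}(1), $\Psi$ has a constant quasi-inverse $\sigma=\sigma_0+\sigma_1\sigma_2$, where $\sigma_1$ has $4d$ columns and $\sigma_2$ has $4d$ rows.

Next we choose the pattern. We have $\beta_u\sigma_0\alpha_v=0$ for all $u,v$, and the pair $(\beta_u\sigma_1,\sigma_2\alpha_u)$ takes at most $|K|^{8d^2}$ values. So there is a subset of $U$, of size at least $2^q|K|^{-8d^2}$, on which $\beta_u\sigma\alpha_v$ is one fixed matrix $G$. Within it, apply Lemma~\ref{Lem:sunflower} to the matrices $f_u=(1-\Psi\sigma)\alpha_u$, and then to the transposes of $f_u'=\beta_u(1-\sigma\Psi)$. If $q$ is large enough, we obtain $s=5p$ words for which both families have the form described there. We index these words by $1,\dots,s$.

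Let $\gamma$ take each of the values $1,x,y,\bar x,\bar y$ on exactly $p$ of these words, with the value $1$ on the first $p$. Let it be $0$ on the rest of $U$. In $K_0[M]$ we then have
\begin{equation}\label{Eq:weights}
c_1+\cdots+c_s=0\qquad\text{and}\qquad c_2=1.
\end{equation}

Now $\Delta\sigma\Delta=(\sum_ic_i\alpha_i)G(\sum_ic_i\beta_i)$, and $\Delta\sigma\Delta\sigma\Delta=0$ by \eqref{Eq:weights}. So $1+\sigma\Delta$ is invertible. Put $A=\Psi+\Delta$ and $\sigma'=(1+\sigma\Delta)\inv\sigma$. Since
\[
A=\Psi(1+\sigma\Delta)+(1-\Psi\sigma)\Delta
\qquad\text{and}\qquad
1-\sigma'A=(1+\sigma\Delta)\inv(1-\sigma\Psi),
\]
we get
\[
A-A\sigma'A=(1-\Psi\sigma)(\Delta-\Delta\sigma\Delta)(1-\sigma\Psi)
=\sum_ic_if_if_i'-\Bigl(\sum_ic_if_i\Bigr)G\Bigl(\sum_ic_if_i'\Bigr).
\]
By Lemma~\ref{Lem:tools}(1), it suffices to prove that this matrix is regular. By our choice of the $f_i$ and $f_i'$, and by \eqref{Eq:weights}, it is equivalent to
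\[
Q=\begin{pmatrix}0&\mathbf 1^Tc\otimes C_1\\
c\mathbf 1\otimes C_2&\ c\otimes C_3-c\mathbf 1\mathbf 1^Tc\otimes C_4\end{pmatrix}.
\]
Here $c=\operatorname{diag}(c_1,\dots,c_s)$, $\mathbf 1$ is the column of $s$ ones, and $C_1,\dots,C_4$ are constant. Explicitly, they are $\rho\iota'$, $\iota\rho'$, $\iota\iota'$ and $\iota G\iota'$, where $\rho',\iota'$ are the blocks of the $f_i'$.

In $c$, add all other rows to the first row, and then all other columns to the first column. By \eqref{Eq:weights}, the upper left $2\times2$ block becomes the invertible constant matrix $c'=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. Use it to clear the remaining entries of the first two rows and columns. We obtain invertible matrices $L,L'$ over $K_0[M]$ with $LcL'=c'\oplus c''$, where the first row of $L$ is $\mathbf 1^T$ and the first column of $L'$ is $\mathbf 1$.

Thus $\mathbf 1^TcL'$ and $Lc\mathbf 1$ are the first row and the first column of $c'\oplus c''$. Both are constant and are supported on the first two coordinates. Multiplying the second block row of $Q$ by $L\otimes1$ and the second block column by $L'\otimes1$, we see that $Q$ is equivalent to the direct sum of a constant matrix and $c''\otimes C_3$.

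The matrix $c$ is regular by the hypothesis on $M$, and hence so is $c''$. Since $C_3$ is constant, $c''\otimes C_3$ is equivalent to a direct sum of copies of $c''$ and a zero matrix. So $Q$ is regular.
\end{proof}

\section{Regular algebras of monoids that are not locally finite}
\label{Sec:main}

It remains to iterate the construction.

\begin{theorem}\label{Thm:main}
There is a countable monoid $S$, containing an infinite subsemigroup on two generators, such that $K[S]$ is regular for every field $K$ of positive characteristic.
\end{theorem}
\begin{proof}
Let $Y=B$. We will choose patterns $\gamma_1,\gamma_2,\dots$ as in Proposition~\ref{Prp:oneway}. Write $\cF_k$ for $\cF_{\gamma_k}$, and set
\[
S_0=M_0,\qquad S_k=\cF_1(\cF_2(\cdots\cF_k(M_0)\cdots)).
\]
The morphism $M_0\to\cF_{k+1}(M_0)$ induces a morphism $S_k\to S_{k+1}$. Let $S$ be the direct limit. By repeated use of Theorem~\ref{Thm:algebra}, there are isomorphisms
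\begin{equation}\label{Eq:tower}
K_0[\cF_1(\cdots\cF_k(M)\cdots)]\cong \mathcal A_k\times\Mat_{N_k}(K_0[M]),
\end{equation}
natural in $M$, where $\mathcal A_k$ is a finite dimensional semisimple $K$-algebra.

Up to isomorphism, there are countably many finitely generated fields of positive characteristic, and each is countable. Once $S_j$ is defined, list all pairs $(K,f)$ with $K$ one of these fields and $f\in K_0[S_j]$. At stage $k\geq0$ we treat one pair from the list of some $S_j$ with $j\leq k$. We do so in a diagonal order, so that every pair is eventually treated.

Let $(K,f)$ be the pair treated at stage $k$. Under \eqref{Eq:tower}, the image of $f$ in $K_0[S_k]$ is a pair $(f_0,\Phi)$, where $\Phi$ is a square matrix over $K_0[M_0]=K\langle Y\rangle$. Let $\gamma_{k+1}$ be a pattern given by Proposition~\ref{Prp:oneway} for $\Phi$.

Whatever $\gamma_{k+2}$ turns out to be, the image of $f$ in $K_0[S_{k+2}]$ has three components. They are $f_0$, a matrix over a semisimple algebra, and the matrix $\tau(\Phi)$ for the monoid $M=\cF_{k+2}(M_0)$. All three are regular. Hence so is the image of $f$ in $K_0[S]$.

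For an arbitrary field $K$ of positive characteristic, each element of $K_0[S]$ has its coefficients in a finitely generated subfield and comes from some $S_j$. Therefore $K_0[S]$ and $K[S]$ are regular.

Finally, let $\vartheta_k$ be the endomorphism given by Lemma~\ref{Lem:generation}(1) for $\gamma_k$. The word $\vartheta_1(\cdots\vartheta_k(x)\cdots)$ is simple in $S_j$ for every $j\geq k$, and so it is simple in $S$. The lengths of these words tend to infinity. Thus $x$ and $y$ generate an infinite subsemigroup of $S$.
\end{proof}

\begin{theorem}\label{Thm:fg}
There is an infinite monoid $S'$ on four generators such that $K[S']$ is regular for every field $K$ that is algebraic over a finite field.
\end{theorem}
\begin{proof}
Repeat the preceding proof with $Y=X$, with finite fields in place of finitely generated ones, and with Proposition~\ref{Prp:twoway} in place of Proposition~\ref{Prp:oneway}. That proposition applies because the letters are regular in $\cF_{k+2}(M_0)$. By Lemma~\ref{Lem:generation}(2) and induction, the four letters generate $S_k$ for every $k\geq1$. So they generate the limit $S'$.
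\end{proof}

\begin{cor}
For a field $K$, the following are equivalent:
\begin{itemize}
\item[\textup{(1)}] every semigroup $S$ with $K[S]$ regular is locally finite;
\item[\textup{(2)}] $K$ has characteristic zero.
\end{itemize}
\end{cor}
\begin{proof}
Combine Theorem~\ref{Thm:main} with Okni\'nski's theorem \cite{OkRegular} that (2) implies (1).
\end{proof}

In characteristic zero, a semigroup with a semilocal algebra is also locally finite \cite{OkSemilocal}. Our example shows that this, too, fails in positive characteristic.

\begin{cor}\label{Cor:nil}
Let $S$ be the monoid constructed in Theorem~\ref{Thm:main}, let $T$ be its infinite subsemigroup generated by $x$, $y$ and $0$, and let $K$ have positive characteristic. Then $K[S]$ is algebraic over $K$, $K_0[T]$ is nil, and $K[T^1]$ is semilocal.
\end{cor}
\begin{proof}
Let $f\in K[S]$, and view the regular algebra $K(t)[S]$ inside the Laurent series ring $K[S]((t))$. There $1-tf$ has the inverse $\sum_it^if^i$, which is its only quasi-inverse. This series therefore lies in $K(t)[S]$. So all the powers $f^i$ are supported on one finite set, and $f$ is algebraic.

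We claim that two words over $B$ representing the same nonzero element of $S$ have the same length. This holds in $M_0$. Suppose that it holds in $M$, and let $\gamma$ take values in $\{x,y,0\}$. A nonzero $(z,z')$ entry of $\tau(w)$ is the value of a word $w'$ with $|w|=\hgt(z')-\hgt(z)+n|w'|$. If $w$ is short, then $[w]$ also determines $|w|$. So the property passes to $\cF_\gamma(M)$, hence to every $S_k$, and hence to $S$.

Thus $K_0[T]$ is graded by the positive integers. Each $f\in K_0[T]$ satisfies an equation $f^m=\sum_{i>m}\lambda_if^i$ with $m\geq1$ and $\lambda_i\in K$. Comparing terms of lowest degree gives $f^m=0$. Finally, the quotient of $K[T^1]$ by its nil ideal isomorphic to $K_0[T]$ is $K\times K$.
\end{proof}

\section{Problems}
\label{Sec:problems}

The proof of Proposition~\ref{Prp:twoway} depends on the finiteness of the field, and we have not been able to remove this hypothesis.

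\begin{que}
Is there an infinite, finitely generated monoid $S$ such that $\F_p(t)[S]$ is regular?
\end{que}

The monoid of Theorem~\ref{Thm:fg} is obtained by imposing relations in infinitely many stages.

\begin{que}
Is there an infinite, finitely presented monoid whose algebra over some field is regular?
\end{que}

In view of Theorems~\ref{Thm:Inn} and~\ref{Thm:main}, it is $\Inn(S)$ rather than $S$ that inherits the local finiteness found in the group case.

\begin{que}
Let $K$ have positive characteristic. Among the semigroups $S$ with $\Inn(S)$ locally finite, characterize those for which $K[S]$ is regular.
\end{que}

\end{document}
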